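\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{EG}[Thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ke}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\oM}{\overline{M}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cont}{\mathrm{Cont}}
\DeclareMathOperator*{\Res}{Res}

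\begin{document}
\title[Toric quasimap wall-crossing via weighted curves]
{Higher genus quasimap wall-crossing for toric targets via weighted curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciocan-Fontanine and Kim proved a wall-crossing formula in all genera for the
quasimap invariants of semi-positive toric varieties. We give a short direct
proof, at the level of virtual classes and for every stability parameter. After
torus localization, it comes down to one exceptional divisor on a moduli space
of weighted pointed curves and to the partial fraction expansion of the
$I$-function. The argument does not need semi-positivity, and the toric mirror
theorem is a consequence rather than an input.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Let $X=\CC^{n+r}/\!\!/_\theta(\CC^*)^r$ be a nonsingular toric variety. For each
$\ke\in\QQ_{>0}\cup\{0+,\infty\}$, the moduli spaces $\rQ^\ke_{g,k}(X,\beta)$ of
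$\ke$-stable quasimaps \cite{CK,CKM} define torus-equivariant invariants
$$\langle\gamma_1\psi_1^{b_1},\dots,\gamma_k\psi_k^{b_k}\rangle^\ke_{g,k,\beta}
=\int_{[\rQ^\ke_{g,k}(X,\beta)]^\vir}\prod_{i=1}^k ev_i^*(\gamma_i)\,\psi_i^{b_i}.$$
At $\ke=\infty$ these are Gromov-Witten invariants. As $\ke$ decreases, rational
tails of degree at most $1/\ke$ are traded for base-points.

Ciocan-Fontanine and Kim \cite{CK1} determined the effect of this trade in all
genera for semi-positive $X$. They localize and then compare the vertex
contributions indirectly. The comparison uses a genus reduction lemma from
\cite{MOP}, a second localization on graph spaces, a uniqueness lemma, and a
splitting lemma, and it takes the genus zero mirror theorem as initial
condition. Later proofs for complete intersections in projective space use
MacPherson's graph construction \cite{CK2} or a twisted graph space \cite{CJR}.
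Zhou \cite{Z2} proved the formula for all GIT targets by constructing a proper
master space from curves with entangled tails.

We show that for toric targets the vertex can simply be computed, so that none
of these tools is needed. Over a torus fixed point the base-points can be
numbered, and they become weighted markings in the sense of Hassett \cite{Has}.
Their weights can then be varied \emph{independently}. Along a generic path of
weights only one rational tail is contracted at each wall, and the vertex
changes by an integral over a projective space.

\subsection{Conjectures}
Put $\bt(\psi)=t_0+t_1\psi+t_2\psi^2+\dots$, with general cohomology classes
$t_j$, and
$$F^\ke_g(\bt(\psi))=\sum_{\beta,k}\frac{q^\beta}{k!}
\langle\bt(\psi_1),\dots,\bt(\psi_k)\rangle^\ke_{g,k,\beta},$$
the sum running over the stable range. Let $I=\sum_\beta q^\beta I_\beta(z)$ be
the small $I$-function, recalled in \S\ref{I function}, and let $d(\beta)$ be
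the degree of $\beta$ with respect to $\theta$. The presentation of $X$ is
\emph{semi-positive} if the character $\det\CC^{n+r}$ has nonnegative degree on
every effective class. In that case the leading coefficients $J_0^\ke,J_1^\ke$
of the small $J^\ke$-function of \cite{CK0} are given by
\begin{equation}\label{J01}
\sum_{d(\beta)\le 1/\ke}q^\beta I_\beta(z)
=J_0^\ke(q)+\frac{J_1^\ke(q)}{z}+O(z^{-2}).
\end{equation}
Conjecture 1.2.1 of \cite{CK1} asserts that
\begin{equation}\label{conj}
(J_0^\ke)^{2g-2}F_g^\ke(\bt(\psi))
=F_g^\infty\left(\frac{\bt(\psi)+J_1^\ke}{J_0^\ke}\right).
\end{equation}
For $g=0$ one ignores terms of degree $\le1$ in $\bt$, and for $g=1$ one adds
$\frac1{24}\chi_{\mathrm{top}}(X)\log J_0^\ke$ on the left. The comparison of two
arbitrary parameters follows by substitution, and Conjecture 1.2.2 of \cite{CK1}
is \eqref{conj} read one Taylor coefficient at a time.

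\subsection{Results}
We reprove the main result of \cite{CK1}, Theorem 1.3.2 there.

\begin{Thm}\label{main}
Let $X$ be the nonsingular quasi-projective toric variety given by a
semi-positive triple $(\CC^{n+r},(\CC^*)^r,\theta)$. Then \eqref{conj} holds for
all $g\ge0$ and all $\ke\ge0+$.
\end{Thm}

Positivity plays no role in the argument. Let $\mu_\beta(z)$ be the polynomial
part of $zI_\beta(z)$, and put
$\mu^\ke(q,z)=\sum_{0<d(\beta)\le1/\ke}q^\beta\mu_\beta(z)$.

\begin{Thm}\label{general}
For every triple as in \S\ref{quotients}, all $g\ge0$, and all $\ke\ge0+$,
$$F_g^\ke(\bt(\psi))=F_g^\infty(\bt(\psi)+\mu^\ke(q,-\psi)),$$
with the same convention in genus zero.
\end{Thm}

Both follow from an identity of virtual classes, Theorem \ref{class}, whose
semi-positive case is Theorem 4.2.1 of \cite{CK1}. The statements without
semi-positivity are contained in Zhou's theorem \cite{Z2}. Our contribution is
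the proof.

We use the foundations of quasimap theory (\S\ref{qmaps}, \S\ref{shifted}),
Hassett's spaces and reduction morphisms (\S\ref{hassett}), and virtual
localization (\S\ref{normal}). No result of \cite{CK1} is used, and no mirror or
wall-crossing theorem in any genus.

\subsection{Acknowledgments of earlier work}
The plan of matching fixed loci after contracting rational tails is due to
Marian, Oprea, and Pandharipande \cite{MOP}, and was followed in
\cite{Toda,CK1}. Writing the vertex in terms of diagonal classes also comes from
\cite{MOP}. The recursion for the poles of the $I$-function is Givental's
\cite{Giv}, and treating the pole at $z=0$ by integrals over $\oM_{0,m}$ follows
Brown \cite{Br}; see also \cite{CCIT}.

Crossing Hassett's walls one at a time is a known way to compare $\psi$-classes;
see \cite{AG,BM}, and \cite{BC} for the resulting sums over partitions. Janda
\cite{Ja} studied the stable quotient vertex on Hassett spaces, and the vertex
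was evaluated in low genus in \cite{CZ,KL}. Closest in spirit is Zhou's proof of
Landau-Ginzburg wall-crossing \cite{Z1}, which changes Hassett weights by means
of a master space. To our knowledge, the direct proof of Lemma \ref{key} and its
use to obtain the toric theorem are new.

\section{Toric quasimaps}

\subsection{Quotients}\label{quotients}
Let $\G=(\CC^*)^r$ act on $\CC^{n+r}$ by characters $\xi_1,\dots,\xi_{n+r}$. Let
$\theta$ be a character for which semistable points exist, are stable, and have
trivial stabilizer. The presentation of the quotient $X$ need not be the
standard one. The torus $\T=(\CC^*)^{n+r}$ acts on $X$, and $K$ denotes the
fraction field of $H^*_\T(\mathrm{pt},\QQ)$. The $\rho$-th coordinate is an
invariant section of a $\T$-equivariant line bundle on $X$, whose first Chern
class we call $H_\rho$.

A \emph{class} is a homomorphism $\beta:\chi(\G)\to\ZZ$. We write
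$\beta^\rho=\beta(\xi_\rho)$ and $d(\beta)=\beta(\theta)$.

The set $X^\T$ is finite. For $p\in X^\T$, let $S_p$ be the set of coordinates
not vanishing at $p$. The $\xi_i$ with $i\in S_p$ form a basis of $\chi(\G)$, and
$\theta=\sum_{i\in S_p}\theta_i\xi_i$ with all $\theta_i>0$. Put
$w_\rho(p)=H_\rho|_p$. This is zero for $\rho\in S_p$. The other $w_\rho(p)$ are
the weights of $T_pX$, and they are linearly independent. Set
$$\Eff_p=\{\beta\mid\beta^i\ge0\text{ for all }i\in S_p\},\qquad
\beta!=\prod_{i\in S_p}\beta^i!\quad(\beta\in\Eff_p).$$
Thus $\Eff_p$ is the free monoid on the basis dual to $\{\xi_i\}_{i\in S_p}$.

An \emph{edge from $p$ to $p'$} is a pair $e=(\ell_e,\delta_e)$, where
$\ell_e\cong\PP^1$ is an invariant curve joining the fixed points $p$ and $p'$,
and $\delta_e\ge1$ is an integer. Its class $\beta_e=\delta_e[\ell_e]$ lies in
$\Eff_p\cap\Eff_{p'}$. There is a unique $\rho\in S_{p'}\setminus S_p$, and we
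put $\omega_e=w_\rho(p)/\delta_e$. The tangent weights of the totally ramified
$\delta_e$-fold cover of $\ell_e$ are $\omega_e$ over $p$ and $-\omega_e$ over
$p'$, and
\begin{equation}\label{weights}
w_\tau(p')=w_\tau(p)-\beta_e^\tau\,\omega_e\qquad\text{for all }\tau.
\end{equation}

\subsection{$\ke$-stable quasimaps}\label{qmaps}
We recall what we need from \cite{CK,CKM}. A quasimap of class $\beta$ consists
of a pointed nodal curve $(C,x_1,\dots,x_k)$, a $\G$-bundle of degree $\beta$
with associated line bundles $\cL_\rho$, and sections
$u_\rho\in H^0(C,\cL_\rho)$. The vector $(u_\rho)$ must be stable outside a
finite set of \emph{base-points}, disjoint from the nodes and markings. It
induces a morphism $f:C\to X$. The \emph{length} of a base-point is the common
order of vanishing there of the monomials of weight $\theta$ in the $u_\rho$.
The lengths add up to $d(\beta)-\deg f^*\cO(\theta)$.

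Sums of classes of quasimaps are called \emph{effective}, and they include
$\Eff_p$ for each $p$. Nonzero effective classes have $d(\beta)>0$, and there
are finitely many of each degree.

The quasimap is \emph{$\ke$-stable} if all lengths are at most $1/\ke$ and
$\omega_C(\sum x_i)\otimes\cL_\theta^{\ke}$ is ample. The stack
$\rQ^\ke_{g,k}(X,\beta)$ is Deligne-Mumford and proper over the affine quotient.
It has a $\T$-equivariant perfect obstruction theory, given relative to the
stack of pointed nodal curves by $H^\bullet(C,\cQ)$, where
\begin{equation}\label{euler}
0\to\cO_C^{\oplus r}\to\bigoplus_\rho\cL_\rho\to\cQ\to0
\end{equation}
is the Euler sequence. Away from the base-points, $\cQ=f^*TX$.

Unless stated otherwise, we assume
\begin{equation}\label{range}
(g,k)\ne(0,0),\qquad 2g-2+k+\ke d(\beta)>0.
\end{equation}
For fixed $\beta$ we may take $\ke$ rational: $0+$ means sufficiently small, and
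$\infty$ means greater than $1$. A class $\alpha$ is \emph{small} if it is
effective and $0<\ke d(\alpha)\le1$.

\subsection{The $I$-function and its poles}\label{I function}
For $b<0$ we read $\prod_{l=1}^bf(l)$ as $\prod_{l=b+1}^0f(l)^{-1}$, so that for
all integers $b,b'$
\begin{equation}\label{telescope}
\prod_{l=1}^{b+b'}f(l)=\prod_{l=1}^{b}f(l)\prod_{l=1}^{b'}f(b+l).
\end{equation}
The coefficients of the small $I$-function are (\cite{Giv}, \cite[\S7]{CK})
$$I_\beta(z)=\prod_{\rho=1}^{n+r}\prod_{l=1}^{\beta^\rho}(H_\rho+lz)^{-1},$$
expanded at $z=\infty$. The restriction to $p\in X^\T$ is a rational function
$I_\beta(p,z)\in K(z)$. It vanishes unless $\beta\in\Eff_p$, because
$\beta^i<0$ produces a factor $H_i$.

For $f\in K(z)$, let $[f]_-$ be its principal part \emph{at $z=0$}, and let
$[f]_+=f-[f]_-$. Nilpotent classes can be substituted into $[f]_+$. Define
$$R_\beta(p,z)=[\,zI_\beta(p,z)\,]_+,\qquad
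\kappa_e=\Res_{z=-\omega_e}I_{\beta_e}(p,z),$$
where $e$ is an edge from $p$ to $p'$.

\begin{Lemma}\label{poles}
For every class $\alpha$, the function $I_\alpha(p',z)$ is regular at
$z=-\omega_e$, and
\begin{equation}\label{residue}
\Res_{z=-\omega_e}I_{\beta_e+\alpha}(p,z)=\kappa_e\,I_\alpha(p',-\omega_e).
\end{equation}
For every effective $\beta\neq 0$, summing over all edges that start at $p$,
\begin{equation}\label{fractions}
R_\beta(p,z)=\mu_\beta(z)|_p+\sum_{e:\,p\to p'}\frac{\kappa_e}{z+\omega_e}\,
(-\omega_e)\,I_{\beta-\beta_e}(p',-\omega_e).
\end{equation}
\end{Lemma}

\begin{proof}
The nonzero poles of $I_\beta(p,z)$ lie among the points $-w_\rho(p)/\delta$ with
$\rho\notin S_p$ and $1\le\delta\le\beta^\rho$. They are simple, by linear
independence of the tangent weights. Since $-\omega_e$ is a \emph{positive}
multiple of a tangent weight at $p'$, it is not a pole of $I_\alpha(p',z)$. By
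\eqref{telescope},
$$I_{\beta_e+\alpha}(p,z)=I_{\beta_e}(p,z)
\prod_\tau\prod_{l=1}^{\alpha^\tau}\big(w_\tau(p)+\beta_e^\tau z+lz\big)^{-1}.$$
By \eqref{weights}, the double product equals $I_\alpha(p',-\omega_e)$ at
$z=-\omega_e$. This proves \eqref{residue}.

Equation \eqref{fractions} is now the partial fraction expansion of
$zI_\beta(p,z)$, provided that every nonzero pole comes from an edge. Suppose
$\beta\in\Eff_p$, $\rho\notin S_p$, and $\beta^\rho>0$. Then some coefficient in
$\xi_\rho=\sum_{i\in S_p}c_i\xi_i$ is positive. In
$\theta=t\xi_\rho+\sum_i(\theta_i-tc_i)\xi_i$, increase $t$ from $0$ until one of
the coefficients $\theta_i-tc_i$ vanishes. This exhibits a fixed point $p'$ with
$S_{p'}\setminus S_p=\{\rho\}$, as required.
\end{proof}

\section{Base-points over a fixed point}
In this section $p\in X^\T$ is fixed and $w_\rho=w_\rho(p)$.

\subsection{Weighted curves and the vertex class}\label{hassett}
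Let $A$ be a finite ordered set and $\ba=(a_j)_{j\in A}$ a tuple of rational
numbers in $(0,1]$. Write $a_B=\sum_{j\in B}a_j$, and call $B\subset A$
\emph{admissible} if $a_B\le1$. Assume $(g,k)\ne(0,0)$ and $2g-2+k+a_A>0$.

Hassett's space $\oM_{g,k|\ba}$ parametrizes nodal curves with nonsingular points
$x_1,\dots,x_k$ of weight $1$ and $y_j$ of weight $a_j$, such that coinciding
points have total weight at most $1$ and $\omega_C(\sum x_i+\sum a_jy_j)$ is
ample. It is a smooth, proper, connected Deligne-Mumford stack. Lowering the
weights gives a birational \emph{reduction morphism}, which contracts the
components that become unstable \cite[Theorems 2.1 and 4.1]{Has}.

The stability condition depends on $\ba$ only through its admissible sets. A
reduction contracts only rational tails containing no $x_i$, so the Hodge bundle
$\mathbb E$ and the classes $\psi_1,\dots,\psi_k$ are preserved by pull-back. Put
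$$D_{ij}=c_1(y_j^*\cO(y_i))\qquad(i,j\in A).$$
In particular $-D_{jj}$ is the cotangent class at $y_j$.

One case will be used twice. Let $(g,k)=(0,1)$, and suppose that every proper
subset of $A$ is admissible. Then the curve is irreducible. Placing $x_1$ at
infinity, we see that the $y_j$ are points of $\CC$, not all equal, taken up to
translation and scaling. Hence
\begin{equation}\label{projective}
\oM_{0,1|\ba}=\PP(\CC^A/\CC)=\PP^{|A|-2},\qquad \psi_1=D_{ij}=h
\quad(i,j\in A),
\end{equation}
with $h$ the hyperplane class. Indeed, the differences $y_i-y_j$ are linear
forms, so the complement of $x_1$ in the universal curve is the total space of
$\cO(1)$.

Now let $M^\ke_{g,k}(p,\beta)$ be the stack of $\ke$-stable quasimaps of class
$\beta$ with $u_\rho=0$ for all $\rho\notin S_p$. Such a quasimap is the same as
a pointed curve together with the effective divisors $\mathrm{div}(u_i)$,
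$i\in S_p$. With $\pi$ the universal curve, define the \emph{vertex class}
\begin{equation}\label{Phi}
\Phi=\prod_{\rho\notin S_p}
\frac{\re(R\pi_*\cO\otimes\CC_{w_\rho})}{\re(R\pi_*\cL_\rho\otimes\CC_{w_\rho})}.
\end{equation}
Here $\re$ is the equivariant Euler class, and $\T$ acts only on the factors
$\CC_{w_\rho}$.

The stack is empty unless $\beta\in\Eff_p$. In that case write
$\beta=\sum_{j\in A}\eta_j$, where each $\eta_j$ is one of the generators of
$\Eff_p$, and put $a_j=\ke d(\eta_j)$. The stack is again empty if some $a_j>1$.
Otherwise, numbering the points of the divisors gives a finite flat morphism of
degree $\beta!$,
\begin{equation}\label{cover}
\oM_{g,k|\ba}\longrightarrow M^\ke_{g,k}(p,\beta),\qquad
\cL_\rho=\cO\Big(\sum_j\eta_j^\rho\,y_j\Big).
\end{equation}
Passing from a divisor $\Delta-y_j$ to $\Delta$ adds the line bundle
$y_j^*\cO(\Delta)$ to $R\pi_*$ in K-theory. So $\Phi$ pulls back to
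\begin{equation}\label{PhiA}
\Phi_A=\prod_{\rho\notin S_p}\prod_{j\in A}\prod_{l=1}^{\eta_j^\rho}
\Big(w_\rho+\sum_{i<j}\eta_i^\rho D_{ij}+lD_{jj}\Big)^{-1}.
\end{equation}
This is a power series in the $D_{ij}$ with coefficients in $K$. It therefore
defines a class on $\oM_{g,k|\ba}$ for \emph{arbitrary} weights $\ba$.

For nonempty $B\subset A$, put $\eta_B=\sum_{j\in B}\eta_j$ and
\begin{equation}\label{phi}
\phi_B(z)=\prod_{\rho\notin S_p}\prod_{l=1}^{\eta_B^\rho}(w_\rho+lz)^{-1}
=\eta_B!\,z^{|B|}\,I_{\eta_B}(p,z).
\end{equation}
We need only one property of $\Phi_A$, which is immediate from
\eqref{telescope}. If we set $D_{ij}=z$ when $i,j\in B$, and $D_{ij}=0$ when
exactly one of $i,j$ is in $B$, then
\begin{equation}\label{factor}
\Phi_A\longmapsto\phi_B(z)\,\Phi_{A\setminus B}.
\end{equation}

\subsection{Changing the weights}
Let $\cP$ be a partition of $A$ into nonempty admissible sets. Define
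$$c_\cP:\oM_{g,k+|\cP|}\longrightarrow\oM_{g,k|\ba}$$
as follows. Index the last markings by the blocks $B\in\cP$, lower the weight of
the marking $B$ to $a_B$, and place all $y_j$ with $j\in B$ at that marking.

\begin{Lemma}\label{key}
For all weights $\ba$, we have in $A^*(\oM_{g,k|\ba})\otimes K$
\begin{equation}\label{key formula}
\Phi_A=\sum_\cP(c_\cP)_*\prod_{B\in\cP}
\big[z^{1-|B|}\phi_B(z)\big]_+\Big|_{z=-\psi_B},
\end{equation}
where $\cP$ runs over the partitions of $A$ into nonempty admissible sets.
\end{Lemma}

\begin{proof}
We use induction on the number of admissible sets with at least two elements,
for all $k$ and $A$ at once. If there are none, the space is $\oM_{g,k+|A|}$ and
$D_{ij}=0$ for $i\ne j$. Both sides then equal $\prod_j\phi_{\{j\}}(D_{jj})$.

Suppose there is one. Lowering $\ba$ slightly does not change the admissible
sets. So we may assume that the segment from $\ba$ to $(1,\dots,1)$ meets the
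walls $a_B=1$, $|B|\ge2$, one at a time. Replace $\ba$ by the first point of the
segment that lies on a wall, say $a_B=1$; the admissible sets are still
unchanged. Let $\ba^+$ lie slightly further along. Its admissible sets are those
of $\ba$, except for $B$.

The reduction $c:\oM_{g,k|\ba^+}\to\oM_{g,k|\ba}$ contracts exactly the rational
tails whose marked points are the $y_j$ with $j\in B$. By \eqref{projective}, the
curves with such a tail form a boundary divisor
$$E=Z\times\PP^{|B|-2},\qquad Z=\oM_{g,k+1|(a_j)_{j\notin B}}.$$
Let $\bullet$ be the new marking of weight $1$ on $Z$, and put $z=-\psi_\bullet$.
The normal bundle of $E$ has class $z-h$. The restriction $c|_E$ is the
projection to $Z$, followed by the map $i_Z:Z\to\oM_{g,k|\ba}$ that places all
$y_j$ with $j\in B$ at $\bullet$.

Let $\mathcal T$ be the divisor swept out by the tails in the universal curve.
Under the contraction, the divisor $y_i$ pulls back to $y_i$ if $i\notin B$, and
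to $y_i+\mathcal T$ if $i\in B$. (The multiplicity is $1$ because the pull-back
has degree $0$ on a tail, while $\mathcal T$ has degree $-1$.) Restricting to
the section $y_j$ gives
$$c^*D_{ij}=\begin{cases}D_{ij}+E,& i,j\in B,\\ D_{ij},&\text{otherwise.}
\end{cases}$$

On $\oM_{g,k|\ba^+}$, let $F(t)$ be the series obtained from $\Phi_A$ by
replacing $D_{ij}$ with $D_{ij}+t$ for all $i,j\in B$. Then $F(E)=c^*\Phi_A$,
while $F(0)$ is the class $\Phi_A^+$ defined by \eqref{PhiA} for the weights
$\ba^+$. By \eqref{projective} and \eqref{factor},
$F(t)|_E=\phi_B(h+t)\Phi_{A\setminus B}$. Since $F(t)-F(0)$ is divisible by $t$
and $E|_E=z-h$, the difference $c^*\Phi_A-\Phi_A^+$ is the push-forward from $E$
of
$$\frac{\phi_B(z)-\phi_B(h)}{z-h}\,\Phi_{A\setminus B}.$$
Integration over $\PP^{|B|-2}$ takes the coefficient of $h^{|B|-2}$. For
$(z^b-h^b)/(z-h)$, this coefficient is $z^{b+1-|B|}$ if $b\ge|B|-1$, and zero
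otherwise. Since $c$ is birational, applying $c_*$ gives
$$\Phi_A=c_*\Phi_A^++(i_Z)_*\Big(
\big[z^{1-|B|}\phi_B(z)\big]_+\,\Phi_{A\setminus B}\Big).$$

Apply the induction hypothesis to $\Phi_A^+$, and to $\Phi_{A\setminus B}$ on
$Z$. The first term gives the partitions in \eqref{key formula} of which $B$ is
not a block. Since $\psi_\bullet$ is preserved by pull-back, the second gives
those of which $B$ is a block.
\end{proof}

\begin{EG}
Let $X=\PP^1$, with tangent weight $w$ at $p$, and take $g=0$, $k=2$,
$\ba=(\frac12,\frac12)$. The space is $\PP^1$, with $D_{11}=D_{22}=0$ and
$D_{12}$ a point, so $\Phi_A=1/(w(w+D_{12}))$ has degree $-w^{-3}$. On the right
of \eqref{key formula}, the partition with two blocks contributes $2w^{-3}$. The
partition with one block contributes the coefficient of $z$ in
$1/((w+z)(w+2z))$, which is $-3w^{-3}$.
\end{EG}

\subsection{The vertex in terms of the $I$-function}
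Let $\vec\alpha=(\alpha_1,\dots,\alpha_m)$ be a tuple of small classes in
$\Eff_p$ with sum $\beta$. Let
$$c_{\vec\alpha}:\oM_{g,k+m}\longrightarrow M^\ke_{g,k}(p,\beta)$$
be the composite of \eqref{cover} with $c_\cP$, for any partition $\cP$ whose
blocks have classes $\alpha_1,\dots,\alpha_m$. It reduces the weight of the
marking $k+\nu$ to $\ke d(\alpha_\nu)$ and turns that marking into a base-point
of class $\alpha_\nu$.

\begin{Prop}\label{vertex}
Let $\beta$ be effective.

$(i)$ With $\vec\alpha$ running over the tuples just described,
$$\Phi\cap[M^\ke_{g,k}(p,\beta)]=\sum_{m\ge0}\frac1{m!}\sum_{\vec\alpha}
(c_{\vec\alpha})_*\prod_{\nu=1}^mR_{\alpha_\nu}(p,-\psi_{k+\nu}).$$

$(ii)$ With $\vec\alpha$ running over all tuples of nonzero effective classes
with sum $\beta$,
$$[\,zI_\beta(p,z)\,]_-=\sum_{m\ge2}\frac1{m!}\sum_{\vec\alpha}
\int_{\oM_{0,1+m}}\frac{\prod_{\nu=1}^mR_{\alpha_\nu}(p,-\psi_{1+\nu})}{z-\psi_1}.$$
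\end{Prop}

\begin{proof}
Only classes $\alpha_\nu\in\Eff_p$ contribute, and everything vanishes unless
$\beta\in\Eff_p$. By \eqref{phi}, the factor of a block $B$ in
\eqref{key formula} is $\eta_B!\,R_{\eta_B}(p,-\psi_B)$. A partition with $m$
blocks has $m!$ orderings, and there are $\beta!/\prod_\nu\alpha_\nu!$ ordered
partitions whose blocks have classes $\alpha_1,\dots,\alpha_m$.

For $(i)$, take $a_j=\ke d(\eta_j)$. If some $a_j>1$, both sides are zero.
Otherwise push \eqref{key formula} forward by \eqref{cover} and divide by
$\beta!$.

For $(ii)$, both sides vanish if $|A|\le1$. Otherwise take $(g,k)=(0,1)$ and
$a_j=1/(|A|-1)$, so that every partition with at least two blocks occurs in
\eqref{key formula}. Integrate \eqref{key formula} against
$1/(\beta!\,(z-\psi_1))$. By \eqref{projective} and \eqref{factor}, its left side
gives
$$\frac1{\beta!}\int_{\PP^{|A|-2}}\frac{\phi_A(h)}{z-h}
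=\frac1{\beta!}\big[z^{1-|A|}\phi_A(z)\big]_-=[\,zI_\beta(p,z)\,]_-,$$
and its right side gives the stated sum.
\end{proof}

\section{Virtual classes and $\ke$-wall-crossing}

\subsection{Shifted virtual classes}\label{shifted}
As in \cite{CK1}, let $X\subset\PP^N$ be the equivariant embedding, over the
affine quotient, given by $\cO(\theta)$. A quasimap to $\PP^N$ on a fixed curve
is a morphism together with an effective divisor of base-points. We use two
equivariant proper morphisms from \cite[\S\S3.1--3.2]{CK0}. The first,
$$\iota:\rQ^\ke_{g,k}(X,\beta)\longrightarrow\rQ^\ke_{g,k}(\PP^N,d(\beta)),$$
remembers $f$ and the lengths of the base-points. The second is defined for
$\beta=\beta_0+\beta_1+\dots+\beta_m$ with $\beta_0$ effective and
$\beta_1,\dots,\beta_m$ small:
$$s:\oM_{g,k+m}(X,\beta_0)\longrightarrow\rQ^\ke_{g,k}(\PP^N,d(\beta)).$$
It turns the marking $k+\nu$ into a base-point of length $d(\beta_\nu)$. It then
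contracts each maximal unmarked rational tail of total degree at most $1/\ke$ to
a base-point whose length is that degree.

\begin{Thm}\label{class}
Let $X$ be as in \S\ref{quotients}, and assume \eqref{range}. Let
$\gamma_1,\dots,\gamma_k$ be localized equivariant cohomology classes on $X$, and
put $\gamma=\prod_{i=1}^kev_i^*\gamma_i$. In the localized equivariant Chow group
of $\rQ^\ke_{g,k}(\PP^N,d(\beta))$,
\begin{multline}\label{class formula}
\iota_*\big(\gamma\cap[\rQ^\ke_{g,k}(X,\beta)]^\vir\big)=\\
\sum_{m\ge0}\frac1{m!}\sum_{\beta_0,\dots,\beta_m}
s_*\Big(\gamma\prod_{\nu=1}^m(ev_{k+\nu}^*\mu_{\beta_\nu})(-\psi_{k+\nu})
\cap[\oM_{g,k+m}(X,\beta_0)]^\vir\Big),
\end{multline}
where the inner sum is over the decompositions of $\beta$ just described.
\end{Thm}

\subsection{Proof of Theorems \ref{main} and \ref{general}}
Neither $\iota$ nor $s$ changes the curve near $x_1,\dots,x_k$, so
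$\psi_1,\dots,\psi_k$ are pulled back from the common target. Multiply
\eqref{class formula} by a monomial in these classes and integrate. The resulting
identities are the coefficients of Theorem \ref{general}.

As $z\to\infty$, the $\rho$-th factor of $I_\beta$ is $O(z^{-\beta^\rho})$ if
$\beta^\rho\ge0$, and $O(z^{-\beta^\rho-1})$ if $\beta^\rho<0$. In the
semi-positive case an effective $\beta\ne0$ has $\sum_\rho\beta^\rho\ge0$, and if
this sum is zero then some $\beta^\rho$ is negative. Hence $I_\beta=O(1/z)$. By
\eqref{J01}, $J_0^\ke=1$ and $J_1^\ke=\mu^\ke$, so Theorem \ref{general} becomes
Theorem \ref{main}. For projective $X$, the non-equivariant statements follow by
lifting the insertions to equivariant classes and then setting the equivariant
parameters to zero. \qed

\section{Proof of Theorem \ref{class}}

\subsection{Overview}
We write both sides of \eqref{class formula} as sums over graphs. A graph on the
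right is a graph on the left with small trees and extra legs attached. We show
that the attachments of class $\alpha$ at $p$ add up to $R_\alpha(p,-\psi)$.
Proposition \ref{vertex}$(i)$ then identifies the two sums, vertex by vertex.

\subsection{$\T$-fixed loci}\label{fixed}
Consider a $\T$-fixed quasimap. A finite cover of $\T$ acts on $C$, making $f$
equivariant and fixing the nodes, markings, and base-points. So $C$ is a union of
maximal connected subcurves contracted to fixed points and of totally ramified
covers $C_e\cong\PP^1$ of invariant curves. The nodes, markings, and base-points
on $C_e$ lie over $X^\T$.

As usual, we record this by a connected \emph{graph} $\Gamma$ with legs
$1,\dots,k$. Its vertices stand for the connected components of $f^{-1}(X^\T)$.
A vertex $v$ carries a fixed point $p_v$, a genus $g_v$, and an effective class
$\beta_v$, the class of its base-points. The edges are labelled by edges in the
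sense of \S\ref{quotients}. We require
$$g=h^1(\Gamma)+\sum_vg_v,\qquad\beta=\sum_v\beta_v+\sum_e\beta_e.$$
Let $E_v$ be the set of edges at $v$, and $\val(v)$ the number of edges and legs
at $v$. For $e\in E_v$, write $\omega_{v,e}$ for $\omega_e$ when $e$ is oriented
away from $v$.

Call $v$ \emph{stable} if $2g_v-2+\val(v)+\ke d(\beta_v)>0$. By \eqref{range},
any other vertex has genus zero and is of one of three kinds:
\begin{itemize}
\item a \emph{node}: two edges, no leg, and $\beta_v=0$;
\item a \emph{marking}: one edge, one leg, and $\beta_v=0$;
\item an \emph{end}: one edge, no leg, and $\ke d(\beta_v)\le1$.
\end{itemize}
Stable vertices correspond to contracted curves $C_v$, and the others to points
of $C$. No edge joins two ends, because $(g,k)\ne(0,0)$. We call $\Gamma$
\emph{$\ke$-stable} if $\ke d(\beta_e+\beta_v)>1$ for each end $v$ with edge $e$.
This is the ampleness condition on $C_e$.

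Let $e$ go from $p$ to $p'$, and let $S_{p'}\setminus S_p=\{\rho\}$. Suppose that
$C_e$ has no base-point over $p$ and has total class $\beta'=\beta_e+\alpha$.
Thus $\alpha=0$, unless $e$ leads to an end, in which case $\alpha$ is the class
of that end. In suitable homogeneous coordinates $\zeta,\zeta'$, vanishing over
$p,p'$ respectively, the nonzero sections on $C_e$ are
$$u_i=(\zeta')^{\beta'(\xi_i)}\quad(i\in S_p),\qquad
u_\rho=\zeta^{\delta_e}(\zeta')^{\alpha(\xi_\rho)}.$$
So this quasimap exists if and only if
\begin{equation}\label{exists}
\alpha\in\Eff_{p'}\quad\text{and}\quad\beta_e+\alpha\in\Eff_p.
\end{equation}
It is then unique, with $\delta_e$ automorphisms.

Put
$$M_\Gamma=\prod_{v\text{ stable}}M^\ke_{g_v,\val(v)}(p_v,\beta_v).$$
If $\Gamma$ is $\ke$-stable and \eqref{exists} holds at its ends, gluing makes
$M_\Gamma$ a cover of the corresponding fixed locus, of degree
$|\Aut\,\Gamma|\prod_e\delta_e$. Whether or not \eqref{exists} holds, an
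$\ke$-stable graph has a gluing map
$$j_\Gamma:M_\Gamma\longrightarrow\rQ^\ke_{g,k}(\PP^N,d(\beta)),$$
which puts a base-point of length $d(\beta_v)$ at each end $v$.

\subsection{Virtual normal bundles}\label{normal}
The virtual localization theorem (\cite{GP}; see \cite[\S6.3]{CKM} for
quasimaps) expresses the virtual class as the sum over the fixed loci $F$ of the
push-forwards of $[F]^\vir/\re(N_F^\vir)$. Here $[F]^\vir$ and $N_F^\vir$ come
from the fixed and moving parts of the obstruction theory. Define
$$\Cont(e)=\frac1{\delta_e\,\re\big(H^\bullet(C_e,f^*TX)^{\mathrm{mov}}\big)}$$
and
$$\Cont(v)=\re(T_{p_v}X)^{|E_v|-1}\cdot
\begin{cases}
\dfrac{\re(\mathbb E^\vee\otimes T_{p_v}X)\,\Phi}
{\prod_{e\in E_v}(\omega_{v,e}-\psi_e)},&v\text{ stable},\\[3ex]
(\omega_{v,e}+\omega_{v,e'})^{-1},&v\text{ a node},\\
1,&v\text{ a marking},\\
\omega_{v,e}\,I_{\beta_v}(p_v,\omega_{v,e}),&v\text{ an end}.
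\end{cases}$$
The $\psi$-class of the leg at a vertex of marking type restricts to
$-\omega_{v,e}$. Let $\gamma_\Gamma\in K$ be the product of the restrictions of
the $\gamma_i$ to the fixed points carrying the legs.

\begin{Prop}\label{localization}
For an edge $e$ starting at $p$, we have $\re(T_pX)\Cont(e)=\kappa_e$. The left
side of \eqref{class formula} equals
\begin{equation}\label{graph sum}
\sum_{\Gamma\ \ke\text{-stable}}\frac{\gamma_\Gamma}{|\Aut\,\Gamma|}\,
(j_\Gamma)_*\Big(\prod_e\Cont(e)\prod_v\Cont(v)\cap[M_\Gamma]\Big).
\end{equation}
\end{Prop}

\begin{proof}
Normalize $C$ at the nodes lying on the curves $C_e$. These are not base-points,
so the following factors are the same as for stable maps \cite[\S4]{GP}. Each
such node contributes $\re(T_{p_v}X)$. Its smoothing contributes
$(\omega_{v,e}-\psi_e)^{-1}$ or $(\omega_{v,e}+\omega_{v,e'})^{-1}$. The
infinitesimal automorphism that moves an end contributes $\omega_{v,e}$. It
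remains to compute the cohomology of $\cQ$ on the curves $C_v$ and $C_e$.

On $C_v$, with $p=p_v$, the sequence \eqref{euler} gives
$$\cQ=\bigoplus_{i\in S_p}\cL_i|_{\mathrm{div}(u_i)}\ \oplus
\bigoplus_{\rho\notin S_p}\cL_\rho\otimes\CC_{w_\rho(p)}.$$
The first summand has weight zero and no $H^1$, and its sections deform the
divisors. By \eqref{Phi}, the second contributes
$\Phi\,\re(\mathbb E^\vee\otimes T_pX)/\re(T_pX)$.

On $C_e$, use the notation of \eqref{exists}. The bundle $\cL_\tau$ has degree
$b=\beta_e^\tau+\alpha^\tau$ and weight $w_\tau(p)$ at the point over $p$. So
$H^\bullet(C_e,\cL_\tau)$, minus the fiber at that point, has the weights
$w_\tau(p)-l\omega_e$ for $1\le l\le b$. For $b<0$ this means the weights with
$b<l\le0$, counted negatively. Summing over $\tau$ gives
$H^\bullet(C_e,\cQ)-T_pX$.

The only zero weight in this list is the one with $\tau=\rho$ and $l=\delta_e$.
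It is cancelled by the infinitesimal rescaling of $C_e$. Since
$w_\rho(p)+\delta_ez=\delta_e(z+\omega_e)$, the other weights give
$$\frac{\re(T_pX)}{\delta_e\,\re\big(H^\bullet(C_e,\cQ)^{\mathrm{mov}}\big)}
=\Res_{z=-\omega_e}I_{\beta_e+\alpha}(p,z)=\kappa_e\,I_\alpha(p',-\omega_e),$$
by \eqref{residue}. The case $\alpha=0$ is the first assertion. The general case
supplies the factor $I_{\beta_v}(p_v,\omega_{v,e})$ at an end.

No obstruction has weight zero, so $[F]^\vir=[F]$. This proves \eqref{graph sum}
with the sum restricted to graphs satisfying \eqref{exists}. If \eqref{exists}
fails at an end, then one side of \eqref{residue} visibly vanishes. Hence
$\kappa_eI_\alpha(p',-\omega_e)=0$, and the graph contributes zero.
\end{proof}

\subsection{Sums over branches}
Apply the same calculation, with stability parameter $\infty$, to the right side
of \eqref{class formula}. The factor $1/m!$ makes the last $m$ legs unordered.
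We obtain a sum over \emph{shifted graphs}, weighted by $1/|\Aut|$. These are
stable map graphs (all $\beta_v=0$, and $\Phi=1$) with legs $1,\dots,k$ and any
number of unordered \emph{extra legs}. An extra leg carries a small class
$\alpha$ and, at a vertex $v$, contributes $\mu_\alpha(-\psi)|_{p_v}$.

A \emph{branch} at a vertex over $p$ is one of the following:
\begin{itemize}
\item an extra leg at that vertex;
\item a separating edge $e$ leaving that vertex, together with everything beyond
it, provided that this part is a tree of genus zero vertices with none of the
legs $1,\dots,k$.
\end{itemize}
The class of a branch is the sum of the classes of its edges and extra legs.

We give each branch a weight $b(z)\in K(z)$. For an extra leg of class $\alpha$
it is $\mu_\alpha(z)|_p$. For a branch starting with $e$, it is
$\kappa_e/(z+\omega_e)$ times the integral of the contributions of everything
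beyond $e$, divided by the number of automorphisms of the branch. Since
$\kappa_e=\re(T_pX)\Cont(e)$, a branch attached to a contracted curve amounts to
an insertion of $b(-\psi)$ at one more marking of that curve.

For small $\alpha$, let $Y_\alpha(p,z)$ be the sum of the weights of the finitely
many branches of class $\alpha$ over $p$. Put $U_0(p,z)=z$ and
\begin{equation}\label{U}
U_\alpha(p,z)=Y_\alpha(p,z)+\sum_{m\ge2}\frac1{m!}\sum_{\vec\alpha}
\int_{\oM_{0,1+m}}\frac{\prod_{\nu=1}^mY_{\alpha_\nu}(p,-\psi_{1+\nu})}{z-\psi_1},
\end{equation}
where $\vec\alpha$ runs over the tuples of nonzero effective classes with sum
$\alpha$. Set $U_\alpha=0$ if $\alpha$ is not effective.

To interpret $U_\alpha$, consider a genus zero vertex $v$ over $p$ which has one
distinguished edge $e$ and otherwise only branches, of total class $\alpha$. The
contribution of $v$ and its branches, summed over all choices of the branches, is
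$U_\alpha(p,\omega_{v,e})$. Indeed, with no branch $v$ is an end, which gives
$U_0$. With one branch it is a marking or a node, which gives the first term of
\eqref{U}. With more branches it is stable, which gives the remaining terms.
Sorting branches by their first edge, we therefore get
\begin{equation}\label{Y}
Y_\alpha(p,z)=\mu_\alpha(z)|_p+\sum_{e:\,p\to p'}\frac{\kappa_e}{z+\omega_e}\,
U_{\alpha-\beta_e}(p',-\omega_e).
\end{equation}

\begin{Lemma}\label{branches}
For every small $\alpha$ and every $p\in X^\T$,
$$Y_\alpha(p,z)=R_\alpha(p,z),\qquad U_\alpha(p,z)=zI_\alpha(p,z).$$
\end{Lemma}

\begin{proof}
The second identity is clear for $\alpha=0$ and for non-effective $\alpha$. We
use induction on $d(\alpha)$. The second identity in lower degrees turns
\eqref{Y} into \eqref{fractions}, so $Y_\alpha=R_\alpha$. Then \eqref{U} and
Proposition \ref{vertex}$(ii)$ give
$U_\alpha=[zI_\alpha]_++[zI_\alpha]_-=zI_\alpha$.
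\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{class}}
Two branches of a shifted graph are nested or disjoint. Otherwise they would
cover the graph, forcing $(g,k)=(0,0)$. Remove the maximal branches of small
class. At each remaining vertex $v$, let $\beta_v$ be the total class removed
there. The result is a graph $\Gamma$ as in \S\ref{fixed}, which we call the
\emph{core}. It is $\ke$-stable, since an end $v$ with
$\ke d(\beta_e+\beta_v)\le1$ would have been removed along with its edge.

Conversely, take an $\ke$-stable $\Gamma$, and at each vertex $v$ replace
$\beta_v$ by a collection of small branches of total class $\beta_v$. The shifted
graph so obtained has core $\Gamma$. Indeed, a branch starting with an edge of
$\Gamma$ contains a genus zero vertex $v$ of $\Gamma$ with $\val(v)=1$, along
with its edge $e$. Whether $v$ is stable or an end, $\ke d(\beta_e+\beta_v)>1$,
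so this branch is not small.

We may therefore sum first over cores $\Gamma$, with weight $1/|\Aut\,\Gamma|$,
and then over ordered tuples of $m_v$ small branches at each vertex $v$, with
weight $1/m_v!$. The edges, nodes, and markings of $\Gamma$, and the factor
$\gamma_\Gamma$, contribute exactly as in \eqref{graph sum}.

Fix $\Gamma$ and, at each of its stable vertices $v$, the tuple $\vec\alpha_v$ of
classes of the attached branches. Such a vertex is also stable in the shifted
graph, because $m_v\ge\ke d(\beta_v)$. The map $s$ contracts each attached
branch, and everything lying over an end of $\Gamma$, and remembers only their
degrees. So on the corresponding fixed loci it factors through the projection to
$$\prod_{v\text{ stable in }\Gamma}\oM_{g_v,\val(v)+m_v},$$
followed by a map that depends only on $\Gamma$ and the $\vec\alpha_v$. Push
forward to this product and sum over the branches. By Lemma \ref{branches}, an
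end $v$ of $\Gamma$ gives
$$U_{\beta_v}(p_v,\omega_{v,e})
=\omega_{v,e}\,I_{\beta_v}(p_v,\omega_{v,e})=\Cont(v),$$
and a stable vertex $v$ gives
\begin{equation}\label{last}
\frac{\re(T_{p_v}X)^{|E_v|-1}\,\re(\mathbb E^\vee\otimes T_{p_v}X)}
{\prod_{e\in E_v}(\omega_{v,e}-\psi_e)}\cdot
\frac1{m_v!}\prod_{\nu=1}^{m_v}R_{\alpha_{v,\nu}}(p_v,-\psi_{\val(v)+\nu}).
\end{equation}

This vanishes unless every $\alpha_{v,\nu}$ lies in $\Eff_{p_v}$, so assume that
they all do. The tails that $s$ has still to contract contain no edge of
$\Gamma$, so they lie inside the curves $C_v$. Contracting them is Hassett's
reduction for the weights $\ke d(\alpha_{v,\nu})$. Hence the remaining map is
$j_\Gamma\circ\prod_vc_{\vec\alpha_v}$.

The first factor of \eqref{last} is pulled back under $c_{\vec\alpha_v}$. By the
projection formula and Proposition \ref{vertex}$(i)$, the push-forwards of
\eqref{last}, summed over $m_v$ and $\vec\alpha_v$, add up to $\Cont(v)$. So the
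shifted graphs with core $\Gamma$ contribute exactly the term of $\Gamma$ in
\eqref{graph sum}. This proves Theorem \ref{class}. \qed

\subsection{Remarks on the proof}

\subsubsection{The mirror theorem}
Let $\beta$ be small and $(g,k)=(0,1)$, a case outside \eqref{range}. A shifted
graph then consists of the vertex carrying the leg $1$, with branches attached.
Insert $\gamma_1/(z-\psi_1)$ at that leg. The graphs in which it lies over $p$
contribute $\gamma_1|_p/\re(T_pX)$ times \eqref{U}, except that the term with a
single extra leg and no edge is missing, being unstable. By Lemma
\ref{branches},
\begin{multline*}
\sum_{m\geq 0}\frac1{m!}\sum_{\beta_0,\dots,\beta_m}
\Big\langle\frac{\gamma_1}{z-\psi},\mu_{\beta_1}(-\psi),\dots,
\mu_{\beta_m}(-\psi)\Big\rangle^\infty_{0,1+m,\beta_0}\\
=\int_X\gamma_1\big(zI_\beta(z)-\mu_\beta(z)\big).
\end{multline*}
For $\ke=0+$ this is the toric mirror theorem \cite{Giv,Br,CCIT}. Together with
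the case $(g,k)=(0,1)$ of Theorem \ref{class}, it also shows that \eqref{conj}
holds for the linear terms in genus zero, when these are defined as in
\cite[Remark 3.1.3]{CK1}.

\subsubsection{Other targets}
Lemma \ref{key} holds for any system of power series satisfying \eqref{factor}.
The rest of the argument relies on the explicit toric fixed loci. It does not
replace \cite{Z2} for general GIT quotients, and we have not treated the local
flag manifolds or the non-toric genus zero results of \cite{CK1}.

\end{document}
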